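# A short proof of the phase transition for ancestral diversity in fragmentation trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sample $n$ groups of $k$ leaves in a fragmentation tree and count the distinct most recent common ancestors of the groups. Haas and Miermont found the almost sure and $L^2$ asymptotics of this count, which has three regimes. We give a short proof of their theorem. Their variance analysis and refined renewal estimates are replaced by a moment bound that follows from conservation of mass, together with the branching property at one deterministic time. The proof needs weaker hypotheses, and it gives the $L^2$ convergence of the multiplicity counts, which they left open.

## 1. The theorem

Let $\mathcal S$ be the set of sequences $\mathbf s=(s_1\ge s_2\ge\dots\ge0)$ with sum $1$. Let $\nu$ be a nonzero measure on $\mathcal S$ with $\nu(s_1=1)=0$ and $\int(1-s_1)\,d\nu<\infty$. Let $T$ be the fragmentation tree with dislocation measure $\nu$ and any index $\alpha<0$, and let $\mu$ be its mass measure [9]. Changing $\alpha$ changes the distances in $T$, but not the genealogy or the masses.

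Fix an integer $k\ge2$. Given $T$, sample a sequence of independent groups, each consisting of $k$ independent leaves with law $\mu$. The *ancestor* of a group is the most recent common ancestor of its leaves. Let $N_n$ be the number of distinct ancestors of the first $n$ groups. Let $N_{n,r}$ be the number of points that are the ancestor of exactly $r$ of these groups.

Assume that, for some $c\in(0,\infty)$ and $\gamma\in[0,1)$,
$$\nu(1-s_1\ge u)\sim c\,u^{-\gamma}\qquad(u\downarrow0).\tag{H}$$
Put
$$w(\mathbf s)=1-\sum_i s_i^k,\qquad m=\int\sum_i s_i\log\frac1{s_i}\,d\nu,\qquad \rho=\max(\gamma,1/k).$$
Call $\nu$ *lattice* if there is $d>0$ such that, $\nu$-a.e., all nonzero $s_i$ lie in $\{e^{-d},e^{-2d},\dots\}$. A lattice measure has $s_1\le e^{-d}$ a.e., so it is finite. Thus $\nu$ is automatically nonlattice when $\gamma>0$.

When $k\gamma>1$, let $A=c\int_T\operatorname{height}(v)\,\mu(dv)$, with heights measured for the index $\alpha=1-k\gamma$. Define $b_n$ and $L$ as follows.

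| Regime | $b_n$ | $L$ |
|---|---|---|
| $k\gamma>1$ | $n^{\gamma}$ | $k^\gamma A$ |
| $k\gamma=1$ | $n^{1/k}\log n$ | $c\,k^{1/k-1}/m$ |
| $k\gamma<1$ | $n^{1/k}$ | $m^{-1}\int w^{1/k}\,d\nu$ |

**Theorem 1.** *Assume (H). If $k\gamma\le1$, assume $m<\infty$. If $\gamma=0$, assume also that $\nu$ is nonlattice. Then, for every $r\ge1$, almost surely and in $L^2$,*
$$\frac{N_n}{b_n}\longrightarrow\Gamma(1-\rho)\,L,\qquad \frac{N_{n,r}}{b_n}\longrightarrow\frac{\rho\,\Gamma(r-\rho)}{r!}\,L .$$

### Previous results

Chapuy [6] found the asymptotics of $N_n$ for the Brownian tree with $k=2$. The general result is due to Haas and Miermont [10, Theorems 1.3 and 1.6], and to my knowledge theirs is the only previous proof. They obtain the limits above, almost surely and in $L^2$ for $N_n$, and almost surely for $N_{n,r}$. Besides (H), they assume:

* **(Exp)** when $k\gamma\le1$: $\int\sum_{i\ge2}s_i^{1-\eta}\,d\nu<\infty$ for some $\eta\in(0,1)$;
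* **(Dens)** when $\gamma=0$: the measure $\sum_i\nu(s_i\in\cdot)$ is absolutely continuous.

Condition (Exp) implies $m<\infty$, because $s_1\log(1/s_1)\le1-s_1$ and $u\log(1/u)\le u^{1-\eta}/\eta$. Condition (Dens) prevents $s_1$ from being confined to a countable set, so it implies that $\nu$ is nonlattice. Hence Theorem 1 contains both of their theorems.

Related laws of large numbers for fragmentations were proved in $L^2$ by Bertoin and Martínez [5] and Shi [15], and almost surely by Harris, Knobloch and Kyprianou [11] and Knobloch [13]. These do not cover the logarithmic regime, and we use none of them.

### What is new

The main contribution is the proof. The hard part of [10] is the case $k\gamma\le1$, treated in its Section 4. There a variance is bounded through the quadratic variation of a Doob martingale, which requires precise control of the increments of a mean function. That control comes from a smooth-density criterion for Lévy processes, an exponential convergence rate for renewal densities, and several case-by-case estimates. Karlin's occupancy theorem and a separate $L^2$ argument then transfer the result to $N_n$.

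Here that analysis is replaced by Steps 2 and 4 of Section 3, which need no rate of convergence for the mean. We also count occupied urns directly, so no occupancy theorem is needed. As by-products, (Exp) is weakened to $m<\infty$, (Dens) is weakened to the nonlattice condition, and $N_{n,r}$ converges in $L^2$, as predicted in [10, Remark 1.4].

Several ingredients are borrowed. The urn representation, the passage to a compensator, and the dominated convergence argument for $k\gamma>1$ are as in [10], which builds on [5, 15]. Poissonization of urn schemes goes back to Karlin [12]. Step 2 is the moment argument of Kac and Khas'minskii (see [8]). Conditioning on an early stage of a branching process is a classical route to strong laws [1, 14], used with stopping lines in [11].

## 2. Standard facts

Let $F(t)=(F_i(t))_{i\ge1}$ be the ranked masses of the homogeneous fragmentation with dislocation measure $\nu$ and no erosion, started from a unit mass. Let $(\mathcal F_t)$ be the underlying filtration. Mass is conserved: almost surely, $\sum_iF_i(t)=1$ for all $t$. Sums over fragments omit zero masses.

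Facts (F1)–(F4) are the basic description of the model. See [2] and [4, Chapter 3] for the first three, and [3, 9] for the fourth.

**(F1) Poisson construction.** The process is driven by a Poisson point process of atoms $(t,i,\mathbf s)$ with intensity $dt\otimes\text{counting}\otimes\nu$. At such an atom, the fragment of mass $F_i(t-)$ splits in proportions $\mathbf s$. For measurable $\psi:[0,1]\times\mathcal S\to[0,1]$ with $\psi(0,\cdot)=0$, put
$$S_\psi=\sum_{(t,i,\mathbf s)}\psi(F_i(t-),\mathbf s),\qquad C_\psi=\int_0^\infty\sum_i\int\psi(F_i(t),\mathbf s)\,\nu(d\mathbf s)\,dt.$$
If $\mathbb EC_\psi<\infty$, the compensation formula and the isometry for Poisson integrals give
$$\mathbb ES_\psi=\mathbb EC_\psi,\qquad \mathbb E(S_\psi-C_\psi)^2=\mathbb ES_{\psi^2}.$$

**(F2) Branching property.** Given $\mathcal F_t$, the fragments present at time $t$ evolve as independent copies of $F$, with masses multiplied by $F_i(t)$.

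**(F3) Tagged fragment.** Let $\xi$ be the driftless subordinator with Lévy measure $e^{-y}\sum_i\nu(-\log s_i\in dy)$ on $(0,\infty)$. For measurable $\psi\ge0$,
$$\mathbb E\sum_iF_i(t)\,\psi(F_i(t))=\mathbb E\,\psi(e^{-\xi_t}).$$
We have $\mathbb E\xi_t=mt$. For $p>0$ we write $\mathbb Ee^{-p\xi_t}=e^{-t\phi(p)}$, where $\phi(p)>0$.

**(F4) The tree.** The measure $\mu$ is nonatomic and carried by the leaves. The branch points of $T$ are the dislocations of $F$. The subtrees above the branch point $(t,i,\mathbf s)$ have masses $F_i(t-)s_j$, $j\ge1$. For $\mu$-a.e. leaf $v$, the height of $v$ is $\int_0^\infty F_{(v)}(t)^{-\alpha}dt$, where $F_{(v)}(t)$ is the $\mu$-mass of the fragment containing $v$ at time $t$. Integrating over $v$ with $\alpha=1-k\gamma$ gives
$$A=c\int_0^\infty\sum_iF_i(t)^{k\gamma}\,dt.\tag{1}$$

We also use the ordinary key renewal theorem.

**(F5)** Suppose that $\nu$ is nonlattice and $m<\infty$. Let $z:\mathbb R\to[0,\infty)$ be continuous and decay exponentially at $\pm\infty$. Then $y\mapsto\mathbb E\int_0^\infty z(y-\xi_t)\,dt$ is bounded on $\mathbb R$, and it tends to $m^{-1}\int_{\mathbb R}z$ as $y\to+\infty$.

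This is the random walk statement [7, Chapter XI], applied to $\xi$ observed at the times of an independent rate-one Poisson process.

Below, $K$ denotes a finite deterministic constant that may change from line to line. It never depends on $x$, $t$ or $n$.

## 3. A law of large numbers

Fix $\beta\in[0,k)$. In the application, $\beta=k\gamma$. For $x>0$ put
$$a(x)=x\,\ell(x),\qquad \ell(x)=\begin{cases}x^{\beta-1},&\beta>1,\\ 1+\log^+x,&\beta=1,\\ 1,&\beta<1.\end{cases}$$
Since $\ell$ is nondecreasing,
$$a(xu)\le u\,a(x)\qquad(0<u\le1).\tag{2}$$

We will use the following interpolation principle twice.

**(M)** Let $X(x)\ge0$ be a random nondecreasing function. If $X(q^j)/a(q^j)\to\Lambda$ a.s. as $j\to\infty$ for each $q>1$, then $X(x)/a(x)\to\Lambda$ a.s. as $x\to\infty$.

To see this, place $x$ between consecutive powers of $q$, use $a(qx)/a(x)\to q^{\max(\beta,1)}$, and let $q\downarrow1$ along a sequence.

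**Proposition 2.** *Let $f:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $f(x)\le K\min(x^k,x^\beta)$. Assume that*

* *$f(x)\sim\kappa x^\beta$ as $x\to\infty$, if $\beta\ge1$;*
* *$m<\infty$, if $\beta\le1$;*
* *$\nu$ is nonlattice, if $\beta<1$.*

*Define*
$$C(x)=\int_0^\infty\sum_i f(xF_i(t))\,dt,\qquad 
\Lambda=\begin{cases}\kappa\int_0^\infty\sum_iF_i(t)^\beta\,dt,&\beta>1,\\[2pt] \kappa/m,&\beta=1,\\[2pt] m^{-1}\int_0^\infty f(u)\,u^{-2}\,du,&\beta<1.\end{cases}$$
*Then $\mathbb EC(x)\le Ka(x)$ for all $x>0$, and $C(x)/a(x)\to\Lambda$ almost surely and in $L^2$ as $x\to\infty$.*

**Proof.** Put $g(x)=\mathbb EC(x)$ and $h(x)=f(x)/x$. We always have $h(x)\le Kx^{\beta-1}$. When $\beta\le1$ we also have $h(x)\le K\min(1,x)$, because $k\ge2$.

**Step 1: the mean.** We claim that
$$g(x)\le Ka(x)\ \text{ for all }x>0,\qquad\text{and}\qquad \lim_{x\to\infty}\frac{g(x)}{a(x)}=\Lambda\ \text{ if }\beta\le1.\tag{3}$$
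By (F3),
$$\frac{g(x)}x=\int_0^\infty\mathbb E\,h(xe^{-\xi_t})\,dt.$$

If $\beta>1$, the integrand is at most $Kx^{\beta-1}e^{-t\phi(\beta-1)}$, which gives (3).

If $\beta<1$, then (3) is (F5) for $z(y)=h(e^y)$.

If $\beta=1$, the integrand is at most $K\min(1,xe^{-t\phi(1)})$, whose integral is at most $K\ell(x)$. For the limit, put $y=\log x\ge1$ and substitute $t=yv$:
$$\frac{g(x)}{x\log x}=\int_0^\infty\mathbb E\,h\big(e^{\,y-\xi_{yv}}\big)\,dv.$$
By the law of large numbers, $\xi_{yv}/y\to mv$. The function $h$ is bounded, with $h(0+)=0$ and $h(\infty)=\kappa$. So the integrand tends to $\kappa$ for $v<1/m$ and to $0$ for $v>1/m$. It is at most $K\min(1,e^{y(1-v\phi(1))})\le Ke^{1-v\phi(1)}$. By dominated convergence the integral tends to $\kappa/m$.

**Step 2: moments.** Fix $x>0$ and write $Q_t=\sum_if(xF_i(t))$. By (F2), (3), (2) and conservation of mass,
$$\mathbb E\Big[\int_t^\infty Q_v\,dv\,\Big|\,\mathcal F_t\Big]=\sum_ig(xF_i(t))\le Ka(x)\sum_iF_i(t)=Ka(x).$$
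Now
$$C(x)^j=j!\int_{0<t_1<\dots<t_j}Q_{t_1}\cdots Q_{t_j}\,dt_1\cdots dt_j.$$
Take expectations and integrate out $t_j,t_{j-1},\dots,t_1$ in turn, conditioning each time on the past up to the preceding time. This gives
$$\mathbb E\,C(x)^j\le j!\,(Ka(x))^j\qquad(x>0,\ j\ge1).\tag{4}$$
In particular $C(x)/a(x)$ is bounded in $L^3$. It therefore remains only to prove almost sure convergence.

**Step 3: the case $\beta>1$.** The quantity $x^{-\beta}f(xF_i(t))$ tends to $\kappa F_i(t)^\beta$ and is at most $KF_i(t)^\beta$. The integral $\int_0^\infty\sum_iF_i(t)^\beta dt$ has mean $1/\phi(\beta-1)$, so it is a.s. finite. Dominated convergence gives the result.

**Step 4: the case $\beta\le1$.** For $x>1$, cut the process at the deterministic time
$$\tau=(\log x)^{1/4}.$$
Write $C(x)=I(x)+J(x)+R(x)$, where
$$I(x)=\int_0^\tau\sum_if(xF_i(t))\,dt,\qquad J(x)=\sum_ig(xF_i(\tau)).$$
By (F2), the remainder is
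$$R(x)=\sum_i\big[C_i(xF_i(\tau))-g(xF_i(\tau))\big],$$
where the $C_i$ are independent copies of $C$, independent of $\mathcal F_\tau$.

*The term $R$.* Given $\mathcal F_\tau$, its summands are independent and centred. By (4), (2) and (F3),
$$\mathbb E\,R(x)^2\le K\,\mathbb E\sum_ia(xF_i(\tau))^2\le Ka(x)^2\,\mathbb E\sum_iF_i(\tau)^2=Ka(x)^2e^{-\tau\phi(1)}.$$
For each $q>1$, the factor $e^{-\tau\phi(1)}$ is summable along $x=q^j$. Hence $R(q^j)/a(q^j)\to0$ a.s.

*Small fragments carry little mass.* The entropy
$$H(t)=\sum_iF_i(t)\log\frac1{F_i(t)}$$
is nondecreasing, because fragments only split and mass is conserved. Its mean is $mt$ by (F3). Thus $\sum_j4^{-j}H(2^j)$ has finite mean, so its terms tend to $0$ a.s. By monotonicity, $H(t)=o(t^2)$ a.s.

Call a fragment *small* if its mass is less than $e^{-\tau^3}$, and *large* otherwise. At any time $t\le\tau$, the small fragments have total mass at most
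$$\delta:=H(\tau)/\tau^3,\qquad\text{and}\qquad\tau\delta\to0\ \text{ a.s. as }x\to\infty.\tag{5}$$
A large fragment of mass $u$ satisfies
$$\tau^4-\tau^3\le\log(xu)\le\tau^4.\tag{6}$$

*The term $I$.* Use $h\le K$ for small fragments, and $h(xu)\le K(xu)^{\beta-1}$ with (6) for large ones:
$$\frac{I(x)}{a(x)}=\frac1{\ell(x)}\int_0^\tau\sum_iF_i(t)\,h(xF_i(t))\,dt\le K\tau\delta+\frac{K\tau\,e^{-(1-\beta)(\tau^4-\tau^3)}}{\ell(x)}.$$
The first term tends to $0$ a.s. by (5). The second tends to $0$ because of the exponential if $\beta<1$, and because $\ell(x)=1+\tau^4$ if $\beta=1$.

*The term $J$.* We have
$$\frac{J(x)}{a(x)}=\sum_iF_i(\tau)\left[\frac{g(xF_i(\tau))}{a(xF_i(\tau))}\cdot\frac{\ell(xF_i(\tau))}{\ell(x)}\right].$$
This is an average with weights $F_i(\tau)$. By (3), every bracket lies in $[0,K]$. By (3) and (6), the brackets tend to $\Lambda$ uniformly over large fragments. The small fragments have total weight at most $\delta\to0$. Hence $J(x)/a(x)\to\Lambda$ a.s.

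Altogether, $C(q^j)/a(q^j)\to\Lambda$ a.s. for each $q>1$. Since $C$ is nondecreasing, (M) completes the proof. ∎

## 4. Proof of Theorem 1

Fix $r\ge1$. Let $M_n=M_n^{(r)}$ be the number of points that are the ancestor of *at least* $r$ of the first $n$ groups. Let $G$ have the Gamma$(r,1)$ law. Then
$$\mathbb P(\mathrm{Poisson}(\lambda)\ge r)=\mathbb P(G\le\lambda)\le\lambda,\qquad \mathbb EG^{-\theta}=\frac{\Gamma(r-\theta)}{\Gamma(r)}\quad(\theta<1).$$
It suffices to prove that
$$M_n/b_n\longrightarrow \mathbb E[G^{-\rho}]\,L\qquad\text{a.s. and in }L^2.\tag{7}$$
Indeed, $N_n=M_n^{(1)}$ and $N_{n,r}=M_n^{(r)}-M_n^{(r+1)}$, while
$$\frac{\Gamma(r-\rho)}{\Gamma(r)}-\frac{\Gamma(r+1-\rho)}{\Gamma(r+1)}=\frac{\rho\,\Gamma(r-\rho)}{r!}.$$

**Choice of $f$.** Put $\beta=k\gamma$ and $V(u)=\nu(w\ge u)$. Set $f(0)=0$ and, for $x>0$,
$$f(x)=\int\mathbb P\big(G\le x^kw(\mathbf s)\big)\,\nu(d\mathbf s)=\mathbb E\,V(Gx^{-k}).$$
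We check the hypotheses of Proposition 2.

Since $\sum_is_i^k\le s_1$ and $0\le\sum_{i\ge2}s_i^k\le(1-s_1)^k$, we have
$$1-s_1\le w\le k(1-s_1),\qquad \frac{w}{1-s_1}\to k\ \text{ uniformly as }w\to0.$$
So for any $k'\in(0,k)$ and all small $u$,
$$\nu(1-s_1\ge u/k')\le V(u)\le\nu(1-s_1\ge u/k).$$
By (H), $V(u)\sim ck^\gamma u^{-\gamma}$ as $u\downarrow0$. As $V$ is nonincreasing and vanishes on $(1,\infty)$, also $V(u)\le Ku^{-\gamma}$ for all $u>0$. The second formula for $f$ and dominated convergence now give
$$f(x)\le Kx^\beta,\qquad f(x)\sim\kappa x^\beta\ \ (x\to\infty),\qquad\kappa=ck^\gamma\,\mathbb EG^{-\gamma}.$$
Since $\int w\,d\nu<\infty$, the first formula shows that $f$ is continuous and nondecreasing, with $f(x)\le Kx^k$. Thus Proposition 2 applies.

If $\beta<1$, Fubini's theorem gives
$$\int_0^\infty\frac{f(x)}{x^2}\,dx=\int\mathbb E\Big[\int_{(G/w)^{1/k}}^\infty\frac{dx}{x^2}\Big]\,d\nu=\mathbb E[G^{-1/k}]\int w^{1/k}\,d\nu.$$
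Using this when $\beta<1$, the relation $\ell(n^{1/k})\sim k^{-1}\log n$ when $\beta=1$, and (1) when $\beta>1$, we find in all three regimes
$$\Lambda\,\frac{a(n^{1/k})}{b_n}\longrightarrow\mathbb E[G^{-\rho}]\,L.\tag{8}$$

**Poissonization.** Let the groups arrive at the times $\Theta_1<\Theta_2<\cdots$ of an independent rate-one Poisson process. Let $Y(x)$ be the number of points that are the ancestor of at least $r$ groups arriving by time $x^k$. Then $Y$ is nondecreasing and
$$M_n=Y(\Theta_n^{1/k}).$$

The ancestor of a group is a.s. a branch point. It is the branch point $b=(t,i,\mathbf s)$ exactly when the $k$ leaves all lie above $b$, but not all in the same subtree. By (F4), this has conditional probability
$$p_b=F_i(t-)^k\,w(\mathbf s).$$
Given the tree and its fragmentation, groups with different ancestors $b$ arrive as independent Poisson processes of rates $p_b$. So $Y(x)$ is conditionally a sum of independent Bernoulli variables with means
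$$\pi_b=\psi(F_i(t-),\mathbf s),\qquad\text{where }\ \psi(u,\mathbf s)=\mathbb P\big(G\le (xu)^kw(\mathbf s)\big).$$
For this $\psi$ we have $S_\psi=\sum_b\pi_b$ and $C_\psi=C(x)$. Conditioning and then applying (F1) gives
$$\mathbb E\big(Y(x)-C(x)\big)^2=\mathbb E\sum_b\pi_b(1-\pi_b)+\mathbb E\sum_b\pi_b^2=\mathbb EC(x)\le Ka(x).$$
Since $a(x)\ge x$ for $x\ge1$, the ratio $(Y(x)-C(x))/a(x)$ has second moment at most $K/x$. It therefore tends to $0$ in $L^2$, and almost surely along each sequence $x=q^j$ with $q>1$. Proposition 2 and (M) yield
$$Y(x)/a(x)\longrightarrow\Lambda\qquad\text{a.s. and in }L^2.\tag{9}$$

**Return to $n$ groups.** Almost surely $\Theta_n/n\to1$, so $a(\Theta_n^{1/k})\sim a(n^{1/k})$. Thus (8) and (9) give the almost sure convergence in (7).

For the $L^2$ convergence, put $Y_n=Y((2n)^{1/k})$. The event $\{\Theta_n\le2n\}$ is independent of $M_n$, and it has probability at least $1/2$ by Markov's inequality. On this event $M_n\le Y_n$. Hence
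$$\mathbb P(M_n>u)\le2\,\mathbb P(Y_n>u)\qquad(u\ge0).$$
By (9), $Y_n/b_n$ converges in $L^2$, so the variables $(Y_n/b_n)^2$, $n\ge2$, are uniformly integrable. By the tail bound, so are the variables $(M_n/b_n)^2$. Together with almost sure convergence, this proves (7) and Theorem 1. ∎

**Remark.** For $k\gamma<1$, only the upper bound in (H) was needed. The last row of the table therefore holds, with $\rho=1/k$, for every nonlattice $\nu$ such that $m<\infty$ and $\nu(1-s_1\ge u)=O(u^{-\gamma})$ for some $\gamma\in[0,1/k)$. This includes the Beta-type measures with logarithmic tails, which fall outside (H) and for which [10, Section 5.3] outlines a separate adaptation of its proof.
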